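\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\T}{\mathsf{T}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A complete characterization of decomposable\\ stationary distributions of a multidimensional SRBM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary distribution of a semimartingale reflecting Brownian motion (SRBM) on the orthant is called decomposable if it is the product of its marginals on two complementary sets of coordinates. We give a necessary and sufficient condition for decomposability, valid for every dimension, every partition and every completely-$\mathcal S$ reflection matrix. This settles a problem left open by Dai, Miyazawa and Wu. The condition is a finite check on the covariance and reflection matrices and does not involve the drift. It yields the finest factorization of the stationary distribution, in which each factor is either exponential or the indecomposable stationary distribution of an SRBM given by principal submatrices of the data. In two dimensions we also answer their question on weak independence through convolution.
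\end{abstract}

\section{Introduction}\label{sect:intro}

This paper is about the stationary distribution of a semimartingale reflecting Brownian motion (SRBM) on $\R^d_+$, where $d\ge2$. Let $J=\{1,\dots,d\}$. A $(\Sigma,\mu,R)$-SRBM is a continuous adapted process $Z$ on a filtered probability space such that
\begin{equation}\label{eq:SRBM}
 Z(t)=Z(0)+X(t)+RY(t)\in\R^d_+,\qquad t\ge0 .
\end{equation}
Here $X$ is a Brownian motion of the filtration with $X(0)=0$, covariance matrix $\Sigma$ and drift $\mu$. Each $Y_i$ is continuous, adapted and nondecreasing, starts from $0$, and increases only when $Z_i=0$. Throughout, $\Sigma$ is positive definite and $R$ is completely-$\mathcal S$, which means that every principal submatrix $A$ of $R$ admits a vector $v>0$ with $Av>0$. In particular $R_{ii}>0$. We also assume that
\begin{equation}\label{eq:stability}
 R\text{ is nonsingular and }R^{-1}\mu<0,
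\end{equation}
since otherwise there is no stationary distribution. Condition \eqref{eq:stability} does not by itself guarantee that there is one \cite{BDH}.

Let $(K,L)$ be a partition of $J$ into two non-empty sets. A stationary distribution $\pi$ is \emph{decomposable} with respect to $(K,L)$ if the coordinates in $K$ are independent of those in $L$ under $\pi$. The extreme case, in which all coordinates are independent, is classical. Put
\begin{align}
 H&=R\diag(R)^{-1}\diag(\Sigma)+\diag(\Sigma)\diag(R)^{-1}R^\T-2\Sigma,\label{eq:H}\\
 \alpha&=-2\diag(\Sigma)^{-1}\diag(R)R^{-1}\mu .\label{eq:alpha}
\end{align}
The matrix $H$ is symmetric with zero diagonal, and $\alpha>0$. Harrison and Williams \cite{HW87} showed that $\pi$ has product form exactly when the skew symmetry condition $H=0$ holds. The $i$th coordinate is then exponential with rate $\alpha_i$.

Decomposability was introduced by Dai, Miyazawa and Wu \cite{DMW}. Their Theorem~1 says that, if $\pi$ is decomposable, then its two marginals are stationary distributions of lower dimensional SRBMs. Their Theorem~2 gives a criterion in terms of the data, under three restrictions. The matrix $R$ must be block triangular, the upstream marginal must have product form, and for sufficiency a certain downstream SRBM is assumed to be stable. They leave the general case as an open problem.

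We solve this problem. The matrices $\Sigma$ and $R$ determine a set $J_0\subset J$, the largest set of coordinates that is not pushed by the others and on which the rows of $H$ vanish. Theorem~\ref{thr:criterion} states that $\pi$ is decomposable if and only if no entry of $\Sigma$ or $R$ connects $K\setminus J_0$ with $L\setminus J_0$. Theorem~\ref{thr:factor} identifies all the factors and shows that stability can be checked factor by factor. Theorem~\ref{thr:weak} answers Question~1 of \cite{DMW} for $d=2$.

As an illustration, take the diffusion limit of $d$ queues in series, the main example of \cite{DMW}. Let $\beta_0$ and $c_0$ be the arrival rate and the coefficient of variation of the interarrival times, and let $\beta_i>\beta_0$ and $c_i$ be the corresponding service parameters of station $i$. The drift is $\mu_i=\beta_{i-1}-\beta_i$, and
\begin{equation}\label{eq:tandem}
 R_{ii}=1,\quad R_{i+1,i}=-1,\quad \Sigma_{ii}=\beta_0(c_{i-1}^2+c_i^2),\quad \Sigma_{i,i+1}=\Sigma_{i+1,i}=-\beta_0c_i^2,
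\end{equation}
all other entries being zero. By \cite[Corollary~2]{DMW}, the first $k$ stations are independent of the rest if $c_0=\dots=c_k$, and the converse holds for $k=1$. We obtain the converse for every $k$, and we list all other decomposable partitions.

To our knowledge, \cite{DMW} contains the best previous results on this problem. Related work gives other descriptions of the product form \cite{DMWgeom}, extends it to smooth potentials \cite{OO}, and computes $\pi$ when $d=2$ \cite{DM,FR}. Several ingredients of our proofs have earlier sources. The boundary conditions for a smooth stationary density, and the term produced by an edge of the orthant, come from \cite[Lemma~7.1]{HW87}; see also \cite{DM}. The dual reflection directions appear in the time reversal results of \cite{Wil87,SK}. Our sufficiency proof rests on an output theorem of Burke type, in the spirit of \cite{HW90,HW92,OY}, together with the coupling of Yamada and Watanabe \cite{YW}. The main new step is Lemma~\ref{lem:rigid}, which is used for necessity. It shows that if the stationary density is exponential along some direction, then that direction is supported in $J_0$.

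The results are stated in Section~\ref{sect:main} and proved in Section~\ref{sect:proofs}. Section~\ref{sect:concluding} describes what remains open, and the appendix derives the corollaries. Table~\ref{tab:notation} collects the notation, where $U,V\subset J$.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
 $x^U$, $A^{(U,V)}$ & subvector on $U$; submatrix with rows in $U$ and columns in $V$\\
 $A^{(i)}$, $\diag(A)$ & $i$th column of $A$; diagonal part of $A$\\
 $\xi^U$ & product of exponential distributions with rates $\alpha_i$, $i\in U$\\
 $O$, $F_i$ & the open orthant $(0,\infty)^d$; the face $\{z\in\R^d_+:z_i=0\}$\\
 $F_i^\circ$, $F_{ij}^\circ$ & points of $\R^d_+$ whose set of zero coordinates is $\{i\}$, or $\{i,j\}$\\
 $\partial_a$, $ds$ & the derivative $\br{a,\nabla}$; Lebesgue measure on a face
\end{tabular}
\caption{Notation}\label{tab:notation}
\end{table}

\section{Main results}\label{sect:main}

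Call a set $U\subset J$ \emph{skew-closed} if
\begin{equation}\label{eq:closed}
 H^{(U,J)}=0\qquad\text{and}\qquad R^{(U,J\setminus U)}=0 .
\end{equation}
A union of skew-closed sets is skew-closed. Let $J_0$ be the largest one, which may be empty. To compute it, start from the indices of the zero rows of $H$, and keep deleting any index $i$ such that $R_{ij}\ne0$ for some $j$ outside the current set.

Join two distinct indices $i,j\in J\setminus J_0$ by an edge if at least one of $\Sigma_{ij}$, $R_{ij}$, $R_{ji}$ is nonzero. Let $J_1,\dots,J_n$ be the connected components of this graph, with $n=0$ if $J_0=J$.

\begin{theorem}\label{thr:criterion}
Assume that the $(\Sigma,\mu,R)$-SRBM has a stationary distribution $\pi$, and let $(K,L)$ be a partition of $J$ into non-empty sets. Then $\pi$ is decomposable with respect to $(K,L)$ if and only if
\begin{equation}\label{eq:criterion}
 \Sigma_{ij}=R_{ij}=R_{ji}=0\qquad\text{for all } i\in K\setminus J_0,\ j\in L\setminus J_0,
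\end{equation}
that is, if and only if each of $J_1,\dots,J_n$ is contained in $K$ or in $L$.
\end{theorem}

\begin{remark}
Decomposability therefore does not depend on the drift, as long as the SRBM is stable. Condition \eqref{eq:criterion} implies $H^{(K,L)}=0$, but this block version of skew symmetry is not sufficient. For instance, the tandem queue \eqref{eq:tandem} with $d=3$ and $c_0\ne c_1=c_2$ has $H_{13}=H_{23}=0$, yet its third station is not independent of the first two.
\end{remark}

For a non-empty $U\subset J$, the \emph{$U$-SRBM} is the $|U|$-dimensional SRBM with data
\[
 \bigl(\Sigma^{(U,U)},\ \mu(U),\ R^{(U,U)}\bigr),\qquad\text{where}\quad \mu(U)=R^{(U,U)}(R^{-1}\mu)^U .
\]

\begin{theorem}\label{thr:factor}
The $(\Sigma,\mu,R)$-SRBM has a stationary distribution $\pi$ if and only if the $J_k$-SRBM has a stationary distribution $\pi_k$ for each $k=1,\dots,n$. In this case
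\begin{equation}\label{eq:factor}
 \pi=\xi^{J_0}\otimes\pi_1\otimes\dots\otimes\pi_n .
\end{equation}
Furthermore, if $K\ne\emptyset$ and each of $J_1,\dots,J_n$ is contained in $K$ or disjoint from it, then the marginal of $\pi$ on $K$ is the stationary distribution of the $K$-SRBM.
\end{theorem}

\begin{remark}
By Theorem~\ref{thr:criterion}, no $\pi_k$ is decomposable, so \eqref{eq:factor} is the finest factorization of $\pi$. The two theorems determine exactly when the hypothesis of \cite[Theorem~1]{DMW} holds, and they describe the marginals by principal submatrices of $\Sigma$ and $R$. The matrix conditions of \cite[Theorem~2]{DMW} say that $K$ is skew-closed. They correspond to a special case of $K\subset J_0$, and the extra stability assumption made there is automatically satisfied.
\end{remark}

\begin{corollary}\label{cor:single}
Assume that $\pi$ exists.\\
(a) The $i$th coordinate is independent of all the others together if and only if $i\in J_0$. It is then exponential with rate $\alpha_i$.\\
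(b) If $R$ is irreducible and $\pi$ is decomposable for some partition, then $\pi$ has product form.
\end{corollary}

\begin{corollary}\label{cor:tandem}
For the tandem queue \eqref{eq:tandem}, let $m$ be the largest integer in $\{0,\dots,d-1\}$ such that $c_0=\dots=c_m$. Then $\pi$ is decomposable with respect to $(K,L)$ if and only if $\{m+1,\dots,d\}$ is contained in $K$ or in $L$. In particular, for $K=\{1,\dots,k\}$ with $k<d$, it is decomposable if and only if $c_0=\dots=c_k$.
\end{corollary}

Section~4 of \cite{DMW} considers a weaker property. With $Q=R^{-1}$, let
\[
 W^K=(Q^{(K,K)})^{-1}Q^{(K,L)}Z^L(0).
\]
The vectors $Z^K(0)$ and $W^K$ are \emph{weakly independent through convolution} if, under $\pi$, the law of their sum is the convolution of their laws. Question~1 of \cite{DMW} asks which SRBMs have this property. It was left open even for two stations in series.

\begin{theorem}\label{thr:weak}
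Let $d=2$ and $K=\{1\}$, and assume that $\pi$ exists. Then $Z_1(0)$ and $W^K=-(R_{12}/R_{22})Z_2(0)$ are weakly independent through convolution if and only if $R_{12}=0$ or $H=0$.
\end{theorem}

Interchanging the indices, we see that the two queue lengths of a two-station tandem queue are weakly independent through convolution only when $c_0=c_1$.

\section{Proofs of main results}\label{sect:proofs}

Multiplying a column of $R$ by a positive constant only rescales a component of $Y$. It does not change $Z$, $H$, $\alpha$, $\mu(U)$ or the zero pattern of $R$. We therefore assume from now on that
\begin{equation}\label{eq:normal}
 R_{ii}=\Sigma_{ii},\qquad i\in J .
\end{equation}
Let $\hat R=2\Sigma-R$. Then $\hat R_{ii}=\Sigma_{ii}$, and
\begin{equation}\label{eq:identities}
 H=R+R^\T-2\Sigma=2\Sigma-\hat R-\hat R^\T,\qquad \hat R^\T=R-H,\qquad \mu(U)=-\tfrac12R^{(U,U)}\alpha^U .
\end{equation}
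In particular $2\mu=-R\alpha$.

\subsection{The stationary distribution}

We use the following known facts, in any dimension. Write
\[
 \A f=\sum_{k,l}\Sigma_{kl}\partial_k\partial_lf+2\br{\mu,\nabla f},\qquad
 \A^* f=\sum_{k,l}\Sigma_{kl}\partial_k\partial_lf-2\br{\mu,\nabla f}.
\]
\begin{enumerate}
\item[(F1)] For every initial distribution an SRBM exists, the law of $(Z,X,Y)$ is unique, and $Z$ is a Feller continuous strong Markov process \cite{TW}.
\item[(F2)] A stationary distribution $\pi$, if it exists, is unique and equivalent to Lebesgue measure on $\R^d_+$. The measures $\sigma_i(\cdot)=2\,\E_\pi\int_0^1 1(Z(t)\in\cdot)\,dY_i(t)$ are finite, and the basic adjoint relationship
\begin{equation}\label{eq:BAR}
 \int\A f\,d\pi+\sum_{i\in J}\int\br{R^{(i)},\nabla f}\,d\sigma_i=0,\qquad f\in C^2_b(\R^d_+),
\end{equation}
holds \cite{DH}. Each $\sigma_i$ is concentrated on $F_i^\circ$ (see \cite{RW} and \cite[Lemma~4.5]{DW}).
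\item[(F3)] If $H=0$ and $\alpha>0$, then $\xi^J$ is stationary \cite{HW87,Wil87}.
\end{enumerate}

Assume for the rest of this subsection that $\pi$ exists. For complex $\theta$ with $\Re\theta\le0$, let $\varphi(\theta)$ and $\psi_i(\theta)$ be the integrals of $e^{\br{\theta,z}}$ with respect to $\pi$ and $\sigma_i$. By \eqref{eq:BAR},
\begin{equation}\label{eq:mgf}
 \bigl(\br{\theta,\Sigma\theta}+2\br{\mu,\theta}\bigr)\varphi(\theta)+\sum_{i\in J}\br{R^{(i)},\theta}\psi_i(\theta)=0 .
\end{equation}
Take $\theta$ on the $k$th axis, divide by $\theta_k$, and let $\theta_k\uparrow0$. This gives $2\mu_k+\sum_iR_{ki}\psi_i(0)=0$ for every $k$, so that
\begin{equation}\label{eq:mass}
 \sigma_i(F_i^\circ)=\alpha_i,\qquad i\in J .
\end{equation}

The stationary density can be unbounded near the edges of the orthant. On the open faces, however, it is regular.

\begin{lemma}\label{lem:density}
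The distribution $\pi$ has a positive, real analytic density $p$ on $O$, and $\A^*p=0$. The function $p$ extends analytically to a neighborhood of each point of $F_i^\circ$. On $F_i^\circ$ we have $p>0$, $d\sigma_i=p\,ds$, and
\begin{equation}\label{eq:BC}
 \br{\hat R^{(i)},\nabla p}=2\mu_ip .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\pi$ and $\sigma_i$ as distributions on $\R^d$. Then \eqref{eq:BAR} gives $\A^*\pi=\sum_i\partial_{R^{(i)}}\sigma_i$. The operator $\A^*$ is elliptic with constant coefficients. Hence $\pi$ has an analytic density $p$ on $O$, which is positive by the strong maximum principle.

Fix a point of $F_i^\circ$. Choose affine coordinates $z=(x,t)\in\R^{d-1}\times\R$ centered there, in which $\Sigma$ is the identity and the orthant is locally $\{t\ge0\}$. In a small ball around the origin,
\[
 (\Delta-2\br{m,\nabla})\pi=(\partial_t+\br{r,\nabla_x})\sigma
\]
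for some $m\in\R^d$ and $r\in\R^{d-1}$, where $\sigma$ is a positive multiple of $\sigma_i$. Put $w=e^{-\br{m,z}}\pi$ and $\rho=e^{-\br{m,z}}\sigma$, and let $\check w$ be the image of $w$ under $t\mapsto-t$. Since $\rho$ is carried by $\{t=0\}$, it is invariant under this reflection. Thus, with $c=\br{m,(r,1)}$ and $D=\br{r,\nabla_x}+c$,
\[
 (\Delta-|m|^2)w=(\partial_t+D)\rho,\qquad(\Delta-|m|^2)\check w=(-\partial_t+D)\rho .
\]
It follows that $h=(\partial_t-D)w+(\partial_t+D)\check w$ satisfies $(\Delta-|m|^2)h=0$, so $h$ is analytic in the whole ball. On $\{t>0\}$ we have $\check w=0$, and hence $(\partial_\omega-c)w=h$ with $\omega=(-r,1)$. For a small fixed $\varepsilon>0$ and all $z$ near the origin with $t>0$, integration along $\omega$ gives
\[
 w(z)=e^{-c\varepsilon}w(z+\varepsilon\omega)-\int_0^\varepsilon e^{-cu}h(z+u\omega)\,du .
\]
The right-hand side is analytic in a full neighborhood of the origin. This provides the extension of $p$.

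We return to the original coordinates. Let $f$ be smooth and supported in a ball in which $p$ is $C^2$ up to the boundary of the orthant. We have $p\A f=\operatorname{div}(p\Sigma\nabla f-f\Sigma\nabla p+2pf\mu)$ on $O$, so \eqref{eq:BAR} becomes
\begin{equation}\label{eq:green}
 \sum_k\int_{F_k}\br{R^{(k)},\nabla f}\,d\sigma_k=\sum_k\int_{F_k}\bigl(p\br{\Sigma^{(k)},\nabla f}-f\br{\Sigma^{(k)},\nabla p}+2\mu_kpf\bigr)\,ds .
\end{equation}
Take $f=z_ig$ with $g$ supported near a point of $F_i^\circ$. By \eqref{eq:normal} we obtain $\int g\,d\sigma_i=\int_{F_i}gp\,ds$, and therefore $d\sigma_i=p\,ds$.

Let $N=R-\Sigma$. Then $N^{(k)}$ is tangent to $F_k$ and $\hat R=\Sigma-N$. We can now rewrite \eqref{eq:green} as
\begin{equation}\label{eq:green2}
 \sum_k\int_{F_k}\Bigl(\br{N^{(k)},\nabla(pf)}+f\bigl(\br{\hat R^{(k)},\nabla p}-2\mu_kp\bigr)\Bigr)\,ds=0 .
\end{equation}
If $f$ is supported near a point of $F_i^\circ$, the tangential derivative integrates to zero, and \eqref{eq:BC} follows.

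Finally, suppose that $p$ vanishes at a point of $F_i^\circ$. Its tangential derivatives vanish there because $p\ge0$. Then $\partial_ip=0$ at that point by \eqref{eq:BC}, which contradicts Hopf's boundary point lemma.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $i\ne j$. If $p$ has a $C^2$ extension to a neighborhood of a point $z^0\in F_{ij}^\circ$, and the extension is positive at $z^0$, then $H_{ij}=0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:green2} to a smooth $f\ge0$ that is supported near $z^0$ and has $f(z^0)>0$. By \eqref{eq:BC} and integration by parts on $F_i$ and $F_j$,
\[
 0=-(N_{ji}+N_{ij})\int_{F_i\cap F_j}pf\,ds=-H_{ij}\int_{F_i\cap F_j}pf\,ds .
\]
The last integral is positive. (For $d=2$ it is the value of $pf$ at the origin.)
\end{proof}

\subsection{Proof of necessity in Theorem~\ref{thr:criterion}}

The directions along which $p$ is exponential form the linear space
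\[
 E=\{a\in\R^d:\ \partial_ap=bp\text{ on }O\text{ for some }b\in\R\}.
\]

\begin{lemma}\label{lem:rigid}
If $a\in E$ and $a_i\ne0$, then $i\in J_0$.
\end{lemma}

\begin{proof}
Let $U$ be the set of all $i$ such that $a_i\ne0$ for some $a\in E$. We show in four steps that $U$ is skew-closed. Fix $i\in U$.

\smallskip\noindent\emph{Step 1: the boundary condition on $F_i$ holds throughout $O$.}
Choose $a\in E$ with $a_i>0$, say $\partial_ap=bp$. The function $q=\br{\hat R^{(i)},\nabla p}-2\mu_ip$ also satisfies $\partial_aq=bq$, and it vanishes on $F_i^\circ$ by \eqref{eq:BC}. Hence $q(z+ua)=0$ for $z\in F_i^\circ$ and small $u>0$. These points fill an open subset of $O$, so $q\equiv0$ by analyticity. Thus
\begin{equation}\label{eq:step1}
 \br{\hat R^{(i)},\nabla p}=2\mu_ip\ \text{ on }O,\qquad\text{and in particular}\quad\hat R^{(i)}\in E .
\end{equation}

\smallskip\noindent\emph{Step 2: $\sum_jH_{ij}\alpha_j=0$.}
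Put $a=\hat R^{(i)}$ and let $f\in C^1_c(\R^d)$. Almost every line parallel to $a$ avoids all the sets $F_k\cap F_l$ with $k\ne l$, and lies in no coordinate hyperplane. If such a line meets the orthant, it does so in an interval whose interior is in $O$ and whose endpoints are on open faces. By Lemma~\ref{lem:density}, $fp$ is $C^1$ on this closed interval. We integrate $\partial_a(fp)=(\partial_af+2\mu_if)p$ along each line and then over the lines, which gives
\[
 \int(\partial_af+2\mu_if)\,d\pi=-\sum_ka_k\int f\,d\sigma_k .
\]
Fubini's theorem applies because $\pi$ and the $\sigma_k$ are finite. Take $f(z)=\chi(z/M)$, where $\chi\in C^1_c(\R^d)$ equals $1$ near the origin, and let $M\to\infty$. By \eqref{eq:mass} and \eqref{eq:identities},
\[
 2\mu_i=-[\hat R^\T\alpha]_i=-[R\alpha]_i+[H\alpha]_i=2\mu_i+[H\alpha]_i .
\]

\smallskip\noindent\emph{Step 3: $H_{ij}\ge0$ for every $j\ne i$.}
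Suppose first that some $a\in E$ has $a_i>0$ and $a_j\ge0$, say $\partial_ap=bp$. Take $z^0\in F_{ij}^\circ$ and a small $\varepsilon>0$. Then $z^0+\varepsilon a\in O\cup F_j^\circ$, and $p(z)=e^{-b\varepsilon}p(z+\varepsilon a)$ for all $z\in O$ near $z^0$. By Lemma~\ref{lem:density}, the right-hand side extends analytically to a neighborhood of $z^0$ and is positive there. Lemma~\ref{lem:edge} gives $H_{ij}=0$.

Suppose now that there is no such $a$. Since $\hat R^{(i)}\in E$ and $\hat R_{ii}>0$, we must have $\hat R_{ji}<0$. Hence $j\in U$, and $\hat R^{(j)}\in E$ by Step~1. The $(i,j)$-components of these two vectors are $(\Sigma_{ii},\hat R_{ji})$ and $(\hat R_{ij},\Sigma_{jj})$. They are linearly dependent, for otherwise some $a\in E$ would have $(a_i,a_j)=(1,0)$. Therefore $\hat R_{ij}\hat R_{ji}=\Sigma_{ii}\Sigma_{jj}$, and both factors on the left are negative. By \eqref{eq:identities} and the positive definiteness of $\Sigma$,
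\[
 H_{ij}=2\Sigma_{ij}+|\hat R_{ij}|+|\hat R_{ji}|\ge2\Sigma_{ij}+2\sqrt{\Sigma_{ii}\Sigma_{jj}}>0 .
\]

\smallskip\noindent\emph{Step 4: conclusion.}
Since $\alpha>0$ and $H_{ii}=0$, Steps 2 and 3 give $H_{ij}=0$ for all $j\in J$. Then $R_{ij}=\hat R_{ji}$ by \eqref{eq:identities}. If $j\notin U$, this entry is zero, because $\hat R^{(i)}\in E$. So $U$ satisfies \eqref{eq:closed}, and $U\subset J_0$.
\end{proof}

Assume now that $\pi$ is decomposable with respect to $(K,L)$, and write $z=(x,y)$ with $x=z^K$ and $y=z^L$. The identity $p(x,y)p(x',y')=p(x,y')p(x',y)$ holds almost everywhere on $O\times O$, and hence everywhere by continuity. Fixing $(x',y')$, we obtain
\[
 p(x,y)=f(x)g(y),\qquad f(x)=p(x,y'),\quad g(y)=p(x',y)/p(x',y').
\]
By Lemma~\ref{lem:density}, $f$ and $g$ extend analytically, with positive values, across the open faces of their own orthants. Consequently $p$ extends in the same way across $F_{ij}^\circ$ whenever $i\in K$ and $j\in L$. Lemma~\ref{lem:edge} and \eqref{eq:identities} yield
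\begin{equation}\label{eq:cross}
 H_{ij}=0\quad\text{and}\quad\hat R_{ij}=R_{ji},\qquad i\in K,\ j\in L .
\end{equation}

Fix $j\in L$, and fix $y$ with $y_j=0$ and all other coordinates positive. Dividing the boundary condition \eqref{eq:BC} on $F_j^\circ$ by $p$ and using \eqref{eq:cross}, we get
\[
 \sum_{i\in K}R_{ji}\,\partial_i\log f(x)=2\mu_j-\sum_{l\in L}\hat R_{lj}\,\partial_l\log g(y)\qquad\text{for all }x>0 .
\]
The right-hand side does not depend on $x$. Hence the vector with entries $R_{ji}$ for $i\in K$, and zero entries on $L$, belongs to $E$. By Lemma~\ref{lem:rigid}, $R_{ji}=0$ for all $i\in K\setminus J_0$ and $j\in L$. Exchanging $K$ and $L$ gives $R_{ij}=0$ for all $i\in K$ and $j\in L\setminus J_0$. For $i\in K\setminus J_0$ and $j\in L\setminus J_0$, we then have $2\Sigma_{ij}=R_{ij}+R_{ji}-H_{ij}=0$. This proves \eqref{eq:criterion}.\qed

\subsection{Proof of Theorem~\ref{thr:factor} and of sufficiency in Theorem~\ref{thr:criterion}}

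Let $P_t$ be the transition semigroup of $Z$, and let $P_t^V$ be that of the $V$-SRBM. The next lemma does not assume that $\pi$ exists. Of the drift, it uses only that $\mu=-\frac12R\alpha$ with $\alpha>0$.

\begin{lemma}\label{lem:output}
Let $U$ be skew-closed, with $U$ and $V=J\setminus U$ non-empty. For every probability measure $\eta$ on $\R^V_+$,
\begin{equation}\label{eq:intertwine}
 (\xi^U\otimes\eta)P_t=\xi^U\otimes(\eta P_t^V),\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:closed} and \eqref{eq:identities},
\begin{equation}\label{eq:blocks}
 R^{(U,V)}=0,\qquad R^{(V,U)}=2\Sigma^{(V,U)},\qquad R^{(U,U)}+(R^{(U,U)})^\T=2\Sigma^{(U,U)} .
\end{equation}
In particular $R^{(U,U)}$ is nonsingular and $\mu^U=\mu(U)$. Take a $U$-SRBM $(Z^U,X^U,Y^U)$ with initial distribution $\xi^U$. Using an independent Brownian motion, complete $X^U$ to a $(\Sigma,\mu)$-Brownian motion $X$ of a filtration $(\mathcal F_t)$. Define the output process
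\[
 B=X^V+R^{(V,U)}Y^U .
\]

\smallskip\noindent\emph{Step 1: $B$ is a $(\Sigma^{(V,V)},\mu(V))$-Brownian motion in its own filtration, and $Z^U(t)$ is independent of $(B(u))_{u\le t}$.}
For $\theta\in\R^V$, define $\zeta\in\R^U$ by
\[
 (R^{(U,U)})^\T\zeta=(R^{(V,U)})^\T\theta=2\Sigma^{(U,V)}\theta .
\]
Let $\theta$ be so small that $\alpha^U+\zeta>0$. Let $w\in\R^d$ have $w^U=-\zeta$ and $w^V=\theta$. Since $R^{(U,U)}Y^U=Z^U-Z^U(0)-X^U$,
\[
 \br{\theta,B(t)}=\br{w,X(t)}+\br{\zeta,Z^U(t)-Z^U(0)} .
\]
From \eqref{eq:blocks} and $2\mu=-R\alpha$ we compute
\begin{align*}
 [\mu+\Sigma w]^U&=\mu^U-\Sigma^{(U,U)}\zeta+\tfrac12(R^{(U,U)})^\T\zeta=-\tfrac12R^{(U,U)}(\alpha^U+\zeta),\\
 \kappa&:=\tfrac12\br{w,\Sigma w}+\br{\mu,w}=\tfrac12\br{\theta,\Sigma^{(V,V)}\theta}+\br{\mu(V),\theta}.
\end{align*}
Change the measure on $\mathcal F_t$ by the density $e^{\br{w,X(t)}-\kappa t}$, and write $\E'$ for the new expectation. By Girsanov's theorem, $Z^U$ becomes on $[0,t]$ a skew symmetric SRBM with drift $-\frac12R^{(U,U)}(\alpha^U+\zeta)$, still started from $\xi^U$. By (F3), the finite measure $e^{-\br{\zeta,z}}\xi^U(dz)$ is invariant for this SRBM. Hence, for measurable $g\ge0$,
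\[
 \E\bigl[e^{\br{\theta,B(t)}}g(Z^U(t))\bigr]
 =e^{\kappa t}\,\E'\bigl[e^{-\br{\zeta,Z^U(0)}}e^{\br{\zeta,Z^U(t)}}g(Z^U(t))\bigr]
 =e^{\kappa t}\int g\,d\xi^U .
\]
This holds for all small $\theta$. So $B(t)$ has the required Gaussian law, $Z^U(t)$ has law $\xi^U$, and the two are independent.

By (F1), the conditional law of $(Z^U(u+\cdot),B(u+\cdot)-B(u))$ given $\mathcal F_u$ is the law of $(Z^U,B)$ started from $Z^U(u)$. Induction over times $0=t_0<\dots<t_k=t$ now shows that $Z^U(t)$ and the increments $B(t_l)-B(t_{l-1})$ are mutually independent, and that the increments have the required laws. This completes Step~1.

\smallskip\noindent\emph{Step 2: construction of the remaining coordinates.}
For a completely-$\mathcal S$ matrix, the SRBM is available only as a weak solution, so we use a coupling. Let $(Z',B',Y')$ be a $V$-SRBM with initial distribution $\eta$ and driving Brownian motion $B'$. Let $\Lambda(b,\cdot)$ be a regular conditional law of $(Z',Y')$ given $B'=b$. The increments of $B'$ after time $u$ are independent of $(Z',B',Y')$ on $[0,u]$. Therefore, if a set $A$ of paths is determined by their restrictions to $[0,u]$, then $\Lambda(B',A)$ is almost surely a function of $B'$ on $[0,u]$.

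Extend the original probability space by a pair $(Z^V,Y^V)$ whose conditional law, given everything constructed so far, is $\Lambda(B,\cdot)$. By Step~1, $(Z^V,B,Y^V)$ has the law of $(Z',B',Y')$. Together with $R^{(U,V)}=0$, this shows that $Z=(Z^U,Z^V)$ and $Y=(Y^U,Y^V)$ satisfy \eqref{eq:SRBM} and the pathwise conditions on $Y$.

Let $A$ be as above, let $G\in\mathcal F_u$, and let $\Phi$ be a bounded functional of $X(u+\cdot)-X(u)$. Since $\Lambda(B,A)$ is almost surely equal to an $\mathcal F_u$-measurable variable,
\[
 \E[\Phi\,1_G1_A(Z^V,Y^V)]=\E[\Phi\,1_G\Lambda(B,A)]=\E[\Phi]\;\E[1_G1_A(Z^V,Y^V)] .
\]
Thus $X$ remains a Brownian motion when the filtration is enlarged by $(Z^V,Y^V)$, and $Z$ is a $(\Sigma,\mu,R)$-SRBM.

Finally, the conditional law of $Z^V(t)$ given the original variables depends only on $B$ on $[0,t]$. By Step~1, $Z^U(t)$ and $Z^V(t)$ are therefore independent, with laws $\xi^U$ and $\eta P_t^V$. This includes $t=0$, so \eqref{eq:intertwine} follows from (F1).
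\end{proof}

We now prove Theorem~\ref{thr:factor}. If $J_0=J$, all its assertions follow from (F2) and (F3). Assume that $V=J\setminus J_0$ is non-empty. The matrices $\Sigma^{(V,V)}$ and $R^{(V,V)}$ are block diagonal with blocks $J_1,\dots,J_n$. By (F1), $P_t^V$ is the product of the semigroups $P_t^{J_k}$. So the $V$-SRBM has a stationary distribution if and only if every $J_k$-SRBM has one, and by uniqueness it is then $\pi_1\otimes\dots\otimes\pi_n$. If $J_0=\emptyset$, this already proves the equivalence and \eqref{eq:factor}.

Let $J_0\ne\emptyset$, and apply Lemma~\ref{lem:output} with $U=J_0$. If $\eta$ is stationary for the $V$-SRBM, then $\xi^{J_0}\otimes\eta$ is stationary for $Z$.

Conversely, suppose that $\pi$ exists, and let $\eta$ be its marginal on $V$. By (F2), $\pi$ is unique, hence ergodic, and $\xi^{J_0}\otimes\eta$ is absolutely continuous with respect to $\pi$. For bounded measurable $g$ and $h$, the ergodic theorem and \eqref{eq:intertwine} give
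\[
 \int g(z^{J_0})h(z^V)\,\pi(dz)=\int g\,d\xi^{J_0}\cdot\lim_{t\to\infty}\frac1t\int_0^t\!\int P_u^Vh\,d\eta\,du .
\]
The choice $g=1$ identifies the limit as $\int h\,d\eta$. Hence $\pi=\xi^{J_0}\otimes\eta$. Now \eqref{eq:intertwine} and $\pi P_t=\pi$ show that $\eta P_t^V=\eta$. This proves the equivalence and \eqref{eq:factor}.

For the last assertion, put $K_0=K\cap J_0$. This set is skew-closed for the data of the $K$-SRBM, whose drift is $-\frac12R^{(K,K)}\alpha^K$. The set $K\setminus K_0$ is a union of some of $J_1,\dots,J_n$. Apply Lemma~\ref{lem:output} to the $K$-SRBM, or use (F3) if $K_0=K$ and the product structure above if $K_0=\emptyset$. In each case
\[
 \xi^{K_0}\otimes\bigotimes_{k\ge1:\,J_k\subset K}\pi_k
\]
is stationary for the $K$-SRBM. By \eqref{eq:factor}, this is the marginal of $\pi$ on $K$. Theorem~\ref{thr:factor} is proved.

If \eqref{eq:criterion} holds, then each $\pi_k$ and each one-dimensional factor of $\xi^{J_0}$ involves only coordinates in $K$ or only coordinates in $L$. So $\pi$ is decomposable by \eqref{eq:factor}. This completes the proof of Theorem~\ref{thr:criterion}.\qed

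\subsection{Proof of Theorem~\ref{thr:weak}}

If $R_{12}=0$, then $W^K=0$. If $H=0$, the two coordinates are independent. For the converse, assume that $m=-R_{12}/R_{22}\ne0$ and that
\begin{equation}\label{eq:weak}
 \varphi(t,mt)=\varphi(t,0)\,\varphi(0,mt)\qquad\text{for all purely imaginary }t .
\end{equation}
The function $\psi_1$ depends only on $\theta_2$, and $\psi_2$ only on $\theta_1$. We write them as functions of one variable.

We use the following form of the Phragm\'en--Lindel\"of theorem \cite[Sections~5.61 and 5.64]{Tit}. Let a function be continuous and polynomially bounded on a closed sector of opening at most $\pi$, and analytic inside it. If it has finite limits at infinity along both boundary rays, then these limits agree, and the function tends to this limit uniformly in the sector.

Setting $\theta=(t,0)$ in \eqref{eq:mgf} and using \eqref{eq:mass}, we get
\[
 (\Sigma_{11}t+2\mu_1)\varphi(t,0)+\Sigma_{11}\alpha_1+R_{12}\psi_2(t)=0 .
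\]
The measure $\sigma_2$ has a density by Lemma~\ref{lem:density}. By the Riemann--Lebesgue lemma, $t\varphi(t,0)\to-\alpha_1$ as $|t|\to\infty$ on the imaginary axis. In the same way $mt\,\varphi(0,mt)\to-\alpha_2$. So \eqref{eq:weak} gives $mt^2\varphi(t,mt)\to\alpha_1\alpha_2$.

For $v=(1,m)$ we have $\br{R^{(2)},v}=0$ and $\br{R^{(1)},v}=\det R/R_{22}\ne0$. Substituting $\theta=tv$ into \eqref{eq:mgf}, we find that
\[
 y\psi_1(y)\longrightarrow C_1:=-\frac{\br{v,\Sigma v}\,\alpha_1\alpha_2}{\br{R^{(1)},v}}\in\R\setminus\{0\}
\]
as $|y|\to\infty$ along both halves of the imaginary axis. By the Phragm\'en--Lindel\"of theorem, this convergence is uniform in the left half-plane.

Let $\tau$ be the root of $\Sigma_{11}+2\Sigma_{12}\tau+\Sigma_{22}\tau^2=0$ with $0<\arg\tau<\pi$. Choose $\phi\in(\pi/2,\pi)$ such that $\phi+\arg\tau<3\pi/2$, and let $x\to\infty$ along the ray $\arg x=\phi$. The equation $\br{\theta,\Sigma\theta}+2\br{\mu,\theta}=0$ has a solution $\theta=(x,y)$ with $y/x\to\tau$. Both $x$ and $y$ eventually have negative real parts, and \eqref{eq:mgf} then reduces to
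\[
 (\Sigma_{11}x+R_{21}y)\psi_1(y)+(R_{12}x+\Sigma_{22}y)\psi_2(x)=0 .
\]
Since $R_{12}+\Sigma_{22}\tau\ne0$, the function $x\psi_2(x)$ has a finite limit $C_2$ along the ray, and
\begin{equation}\label{eq:quadratic}
 C_1\Sigma_{11}+(C_1R_{21}+C_2R_{12})\tau+C_2\Sigma_{22}\tau^2=0 .
\end{equation}
Along the conjugate ray, $x\psi_2(x)$ tends to $\overline{C_2}$. The Phragm\'en--Lindel\"of theorem, applied to the sector between the two rays that contains the negative axis, shows that $C_2$ is real.

The left-hand side of \eqref{eq:quadratic} is thus a real polynomial of degree at most two, evaluated at its non-real root $\tau$. This polynomial must be a multiple of $\Sigma_{11}+2\Sigma_{12}\tau+\Sigma_{22}\tau^2$. Comparing coefficients gives $C_2=C_1$ and $R_{12}+R_{21}=2\Sigma_{12}$, that is, $H=0$.\qed

\section{Concluding remarks}\label{sect:concluding}

Theorems~\ref{thr:criterion} and \ref{thr:factor} leave no case of the decomposability problem open. Two neighboring problems are not settled here.

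The first is weak independence for $d\ge3$, where the dichotomy of Theorem~\ref{thr:weak} fails. Take $K=\{1\}$ and
\[
 \Sigma=\begin{pmatrix}1&0&\frac12\\0&1&0\\\frac12&0&1\end{pmatrix},\qquad
 R=\begin{pmatrix}1&1&0\\-1&1&0\\0&0&1\end{pmatrix},\qquad \mu=-R\,(1,1,1)^\T .
\]
Both $(Z_1,Z_2)$ and $Z_3$ are stable SRBMs in their own right, so $\pi$ exists by tightness and Feller continuity. The pair $(Z_1,Z_2)$ is skew symmetric, so $W^K=-Z_2(0)$ is nonzero and independent of $Z_1(0)$. But $H_{13}\ne0$, and $\pi$ is not decomposable with respect to $(\{1\},\{2,3\})$.

\begin{question}
For $d\ge3$, can $Z^K(0)$ and $W^K$ be weakly independent through convolution without being independent?
\end{question}

The second problem concerns the dependence inside an indecomposable factor. The proof of Lemma~\ref{lem:rigid} relies on the exact identity $\partial_ap=bp$, which conditional independence does not directly supply.

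\begin{question}
Can two coordinates in the same component $J_k$, $k\ge1$, be conditionally independent under $\pi$ given all the remaining coordinates?
\end{question}

\appendix

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
(a) If $J_k=\{j\}$ for some $k\ge1$, then $J_0\cup\{j\}$ is skew-closed, contrary to the maximality of $J_0$. So each of $J_1,\dots,J_n$ has at least two elements. The claim follows from Theorem~\ref{thr:criterion} with $K=\{i\}$ and from \eqref{eq:factor}.

(b) Irreducibility means that $R^{(U,J\setminus U)}\ne0$ for every non-empty proper subset $U$ of $J$. Hence $J_0$ is empty or equal to $J$. If it were empty, \eqref{eq:criterion} would give $R^{(K,L)}=0$, which is impossible. So $J_0=J$ and $\pi=\xi^J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tandem}]
By \eqref{eq:H} and \eqref{eq:tandem}, the only entries of $H$ that can be nonzero are
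\[
 H_{i,i+1}=H_{i+1,i}=\beta_0(c_i^2-c_{i-1}^2),\qquad i=1,\dots,d-1 .
\]
The sets $U$ with $R^{(U,J\setminus U)}=0$ are the initial segments of $J$. If $m=d-1$, then $J_0=J$ and every partition is decomposable. If $m\le d-2$, then $J_0=\{1,\dots,m\}$, $n=1$ and $J_1=\{m+1,\dots,d\}$. In both cases Theorem~\ref{thr:criterion} gives the result.
\end{proof}

\end{document}
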